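\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\bV}{\mathbf V}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\cop}{\boldsymbol\Delta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
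\DeclareMathOperator{\lk}{lk}

\title{The $U(1)$-reducible connection invariant of links\\
for every simple Lie algebra and every root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rozansky attached to a link with non-zero Alexander polynomial a power series in $q-1$ whose coefficients are rational functions of the colors. We construct such a series for every simple Lie algebra and at every root of unity $\ze$. The coefficient of $(q-\ze)^n$ is an integral Laurent polynomial divided by the $(2n+1)$-st power of a product of Alexander polynomials, one for each positive root. This exponent is optimal. The series at different roots of unity glue $p$-adically, and their numerators are defined for all links. For knots this settles a conjecture of Garoufalidis and Wheeler: it holds in types $A,D,E$, while in the other types it is false as stated and true with corrected denominators. The proof presents the $R$-matrix near a root of unity as a perturbation of a polynomial map whose linear part is a sum of Burau representations.
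\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The expansion of the colored Jones polynomial of a knot $\mathcal K$ at $q=1$ can be resummed in the variable $t=q^{\rm color}$. Melvin and Morton \cite{MM} conjectured, and Bar-Natan and Garoufalidis \cite{BG} proved, that the leading term is the inverse of the Alexander polynomial. Rozansky \cite{Ro1} showed that the whole series has the form
\[
\sum_{n\ge0}\frac{P_n(t)}{\Delta_{\mathcal K}(t)^{2n+1}}\,(q-1)^n,\qquad P_n\in\Z[t^{\pm1}].
\]
The Main Theorem of his paper \cite{Ro2} extends this to links with non-zero Alexander polynomial. The resulting series is called the $U(1)$-reducible connection ($U(1)$-RC) invariant. It is tied to the colored Jones polynomial by alternating sums over the signs of the colors. The theorem concerns the Lie algebra $\mathfrak{sl}_2$ and the point $q=1$.

Both restrictions have since been studied, mainly for knots. At $q=1$, rationality for knots and all simple Lie algebras follows from the rationality of the Kontsevich integral \cite{Kr,GK}. For links, Rozansky \cite{Ro3} defined a universal $U(1)$-RC invariant and conjectured its rationality. Habiro \cite{Ha} conjectured that the $\mathfrak{sl}_2$ expansion of a knot has an analog at each root of unity, and Willetts \cite{Wi} found the leading term. Garoufalidis and Wheeler \cite{GW} proved Habiro's conjecture, also in the presence of additional components with fixed colors. They showed that the expansions glue to an element of a relative Habiro ring, and conjectured the same for every simple Lie algebra \cite[\S1.5]{GW}. Fang and Zhou \cite{FZ} proved this for knots and $\mathfrak{sl}_m$. In their theorem the exponent of the denominator in order $n$ is at most $1+Cn$, where $C$ depends on $m$ and on a braid presentation.

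In this paper we treat all links, all simple Lie algebras and all roots of unity at once, and we obtain the best possible exponent.

The outline of the argument is that of \cite{Ro2}. The regularized trace over Verma modules, the resolution formula, and the uniqueness argument with an auxiliary component and a double grading all come from there. The proof of gluing follows the idea of \cite{GW}. In type $A$, braid operators were described in \cite{FZ} as differential operators composed with triangular substitutions. We also use the central powers of root vectors of De Concini and Kac \cite{DK}, the fact that the $R$-matrix acts on them by conjugation (compare \cite{KR}), and a twist by an Euler form as in \cite{Ri,Se}. The main new step is Section~\ref{s:exp}. It controls the braid operator without formulas for its matrix elements and without any condition on the order of the root of unity.

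\subsection{Notations, definitions and basic properties}

\subsubsection{Lie algebra notations}

Let $\g$ be a simple complex Lie algebra with root lattice $Q$, weight lattice $\Lambda$, simple roots $\al_i$ and half-sum of positive roots $\rho$. The letter $\al$ denotes a positive root, $w$ denotes an element of the Weyl group, and $w\cdot\la=w(\la+\rho)-\rho$. We normalize $(\al,\al)=2d_\al$ with $d_\al=1$ for short roots. Then
\begin{equation}\label{e:div}
(\Lambda,\al)\subset d_\al\Z .
\end{equation}
We put $q=v^2$, $v_\al=v^{d_\al}$, $q_\al=q^{d_\al}$ and $(q;q)_n=\prod_{k=1}^n(1-q^k)$. For a root of unity $\ze$ we put
\[
h=q-\ze,\qquad \ell_\al=\text{the order of }\ze^{d_\al}.
\]
A \emph{color variable} $t$ is the family of monomials $t^\gamma$, $\gamma\in Q$, of the group ring of $Q$. The substitution $t=q^\la$ means $t^\gamma=q^{(\la,\gamma)}$. We write $\Z[t^{\pm1}]$ for the Laurent polynomials in all the color variables in use. Multi-index notations such as $y^m$, $|m|$ and $\binom mj$ have their usual meaning.

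\subsubsection{Topological notations}

A \emph{pair} $(\cL,\cL')$ consists of two disjoint oriented links in $S^3$. The link $\cL$ has $c\ge1$ components $\cL_1,\dots,\cL_c$, which carry color variables $t_1,\dots,t_c$. The link $\cL'$ may be empty. Its components $\cL_j$, $j>c$, carry dominant weights $\la_j$, and for them $t_j$ stands for $q^{\la_j}$. The linking numbers are $l_{ij}$.

A \emph{presentation} of a pair is an $N$-strand braid $b$ with closure $\cL\cup\cL'$ whose first strand belongs to $\cL$. The component of this strand is \emph{marked}. Unless we say otherwise, it is $\cL_1$. Let $N_j$ be the number of strands of $\cL_j$ and $l_{jj}$ the signed number of its self-crossings. Then $k_j=(l_{jj}+N_j-1)/2$ is an integer.

\subsubsection{Burau representation and Alexander polynomial}

Erase $\cL'$ from $b$. Give each remaining strand a basis vector, which follows the strand, and give the strands of $\cL_j$ a variable $x_j$. At a negative crossing let $\epsilon',x'$ belong to the left incoming strand and $\epsilon,x$ to the right one. The crossing acts by
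\begin{equation}\label{e:burau}
\epsilon\mapsto\epsilon,\qquad \epsilon'\mapsto x\epsilon'+(1-x')\epsilon ,
\end{equation}
and a positive crossing acts by the inverse map. Let $A_b(x)$ be the matrix of $b$ with the first row and column deleted. Formula \eqref{e:burau} is the Fox Jacobian of the Artin action, so (see \cite{Bi,Ro2})
\begin{equation}\label{e:alex}
\prod_{j\le c}x_j^{k_j}\,\det(1-A_b(x))=
\begin{cases}\Delta_\cL(x)&\text{if }c=1,\\ (1-x_1)\Delta_\cL(x)&\text{if }c\ge2,\end{cases}
\end{equation}
where $\Delta_\cL$ is the Alexander polynomial. We use \eqref{e:alex} to normalize $\Delta_\cL$. The normalization does not depend on $b$ (Remark~\ref{r:lead}); until then it is enough to know $\Delta_\cL$ up to a unit. For a knot, $\Delta_\cL(1)=1$. The Torres formula \cite{To} says that, up to a unit,
\begin{equation}\label{e:torres}
\Delta_\cL|_{x_i=1}=\Big(\prod_{j\le c,\ j\ne i}x_j^{l_{ij}}-1\Big)\Delta_{\cL\setminus\cL_i}\qquad(c\ge3).
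\end{equation}
For $c=2$ the right side must be divided by $x_j-1$, $j\neq i$. Our denominators are
\begin{equation}\label{e:den}
\Delta_{\cL,\ze}=\prod_{\al}\Delta_\cL\big(t_1^{\ell_\al\al},\dots,t_c^{\ell_\al\al}\big).
\end{equation}

\subsubsection{Quantum group, modules and $R$-matrix}

We follow the conventions of \cite{Ja}, with $v$ in place of Jantzen's $q$. The quantum group $U$ has generators $E_i,F_i,K_\gamma$ ($\gamma\in Q$), antipode $S$ and coproduct
\[
\cop(E_i)=E_i\otimes1+K_{\al_i}\otimes E_i,\qquad \cop(F_i)=F_i\otimes K_{-\al_i}+1\otimes F_i .
\]
It is graded by weight, and also by a \emph{parity} in $Q/2Q$, for which $E_i,F_i,K_\gamma$ have degrees $0,\al_i,\gamma$. Elements of parity $0$ are \emph{even}. Let $\tau_i$ be the braid automorphisms, so that $\tau_i(F_i)=-K_{-\al_i}E_i$. A reduced word for the longest element gives root vectors $E_\al=\tau(E_i)$ and $F_\al=\tau(F_i)$, where $i$ and the product $\tau$ of braid automorphisms depend on $\al$. Put
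\[
e_\al=(v_\al-v_\al^{-1})E_\al,\qquad f_\al=(v_\al-v_\al^{-1})F_\al .
\]
Up to units of $\Z[v^{\pm1}]$, the divided powers $E_\al^{(n)}$ and $F_\al^{(n)}$ are $e_\al^n/(q_\al;q_\al)_n$ and $f_\al^n/(q_\al;q_\al)_n$. Products over the positive roots, such as $f^m$ and $E^{(n)}$, are ordered as in \cite[8.29]{Ja}. We use three known facts.

\begin{itemize}
\item[(Q1)] \cite{Lu} Lusztig's $\Z[v^{\pm1}]$-form $U_\Z$ contains all $E_\al^{(n)}$ and $F_\al^{(n)}$. If $\Omega$ is a highest weight vector of the irreducible module of dominant highest weight $\la$, then $V_\la=U_\Z\Omega$ is a lattice with free weight spaces.
\item[(Q2)] \cite{DP}, \cite[\S5]{HL} The monomials $f^mK_\gamma e^n$ form a $\Z[v^{\pm1}]$-basis of a subalgebra $\bV$. Both $\bV$ and its even part $\bV^{\rm ev}$ are stable under the $\tau_i$. The even part is stable under the adjoint action $u\triangleright x=\sum u_{(1)}xS(u_{(2)})$ of $U_\Z$.
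\item[(Q3)] \cite[Ch.~7, 8.29, 8.30]{Ja} The Drinfeld pairing of $f^m$ and $E^{(n)}$ is a unit times $\delta_{mn}$, and the quasi-$R$-matrix is
\[
\Theta=\prod_\al\Theta_\al,\qquad\Theta_\al=\sum_{n\ge0}\frac{(v_\al f_\al\otimes e_\al)^n}{(q_\al;q_\al)_n}.
\]
\end{itemize}

The \emph{generic Verma module} $M(t)$ is free over $\Z[v^{\pm1},t^{\pm1/2}]$ with basis $f^m\Omega$, where $E_i\Omega=0$ and $K_\gamma\Omega=t^{\gamma/2}\Omega$. It is stable under $\bV$. It is also stable under $u=E_\al^{(n)}$, since $M(t)=\bV^{\rm ev}\Omega$ and $ux\Omega=(u\triangleright x)\Omega$. A \emph{color} is a module $M(t)$ or $V_\la$; for $V_\la$ we put $t^{\gamma/2}=v^{(\la,\gamma)}$. Colors are graded by \emph{depth}, the highest weight minus the weight.

Let $M,M'$ be colors with variables $t,t'$ and depths $\beta,\beta'$. A negative crossing acts by
\begin{equation}\label{e:R}
R=\Theta\circ t^{\beta'/2}\,t'^{\,\beta/2}\,v^{-(\beta,\beta')}\circ{\rm flip}\colon\ M'\otimes M\to M\otimes M',
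\end{equation}
and a positive crossing acts by $R^{-1}$. These are the usual braiding maps, rescaled so as to fix $\Omega\otimes\Omega$. They preserve the lattices, because the series $\Theta_\al$ and $\Theta_\al^{-1}$ both have denominators $(q_\al;q_\al)_n$.

\subsubsection{Colored invariants}

For a link whose components all carry dominant weights $\la_j$, let $J$ be the Reshetikhin--Turaev invariant at zero framing. Its value on the unknot is the quantum dimension. In our conventions a positive curl contributes $v^{(\la,\la+2\rho)}$, and closing a strand inserts $K_{-2\rho}$. We use the normalization
\begin{equation}\label{e:Jbar}
\bar J=q^{-\lk}\prod_\al(1-q^{(\rho,\al)})\;J,\qquad
\lk=\sum_{i<j}l_{ij}(\la_i,\la_j)-\sum_j(\la_j,\rho).
\end{equation}

\subsection{Results}

\begin{definition}
Let $p$ be a prime, let $\ze,\ze'$ be roots of unity whose ratio has $p$-power order, and let $\mathcal R$ be a $\Z[\ze,\ze']$-algebra. Since $\ze-\ze'$ is nilpotent modulo $p$, series in $\mathcal R[[q-\ze]]$ and in $\mathcal R[[q-\ze']]$ have images in $\mathcal R[q]/(p,q-\ze)^k$. Two such series \emph{glue over $\mathcal R$} if their images agree for every $k$.
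\end{definition}

\begin{mt}
Let $\g$ be any simple Lie algebra. For every pair $(\cL,\cL')$ with $\Delta_\cL\ne0$ and every root of unity $\ze$ there is an isotopy invariant
\begin{equation}\label{e:main}
Z_\ze(\cL,\cL')=\sum_{n\ge0}\frac{P_{\ze,n}(\cL,\cL')}{\Delta_{\cL,\ze}^{\,2n+1}}\,(q-\ze)^n,\qquad P_{\ze,n}(\cL,\cL')\in\Z[\ze][t^{\pm1}],
\end{equation}
with the following properties.
\begin{itemize}
\item[(1)] If $\cL$ is a knot and $\la$ is dominant, then $Z_\ze(\cL,\cL')|_{t_1=q^\la}$ is the Taylor series at $\ze$ of $\bar J(\cL\cup\cL')$, with $\cL$ colored by $\la$.
\item[(2)] A component of $\cL'$ colored by $0$ can be deleted.
\item[(3)] Let $c\ge2$ and $\Delta_\cL|_{x_i=1}\ne0$. Move $\cL_i$ to $\cL'$ and color it by a dominant weight $\la$. Then, with $\gamma_w=w\cdot\la-\la$,
\[
Z_\ze(\cL\setminus\cL_i,\cL'\cup\cL_i)=\sum_w(-1)^wq^{-(\gamma_w,\rho)}\prod_{j\ne i}t_j^{l_{ij}\gamma_w}\;Z_\ze(\cL,\cL')\big|_{t_i=q^{w\cdot\la}} .
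\]
\item[(4)] If $\ze/\ze'$ has $p$-power order, then $Z_\ze(\cL,\cL')$ and $Z_{\ze'}(\cL,\cL')$ glue over the ring $\Z[\ze,\ze'][t^{\pm1},\Delta_{\cL,\ze}^{-1},\Delta_{\cL,\ze'}^{-1}]$.
\end{itemize}
These properties determine the invariants, even if arbitrary powers of $\Delta_{\cL,\ze}$ are allowed as denominators. Galois conjugate roots of unity give conjugate series. If $\cL$ is a knot, then
\[
Z^{\rm red}_\ze=Z_\ze\Big/\prod_\al\big(1-q^{(\rho,\al)}t_1^\al\big)
\]
also has the form \eqref{e:main} and satisfies (4).
\end{mt}

For $\g=\mathfrak{sl}_2$ and $\ze=1$, properties (1)--(3) are, up to normalization, those that characterize the $U(1)$-RC invariant in \cite{Ro2}. As in that paper, repeated use of (3), followed by (1), recovers all colored invariants of a link whose graph of non-zero linking numbers is connected.

The next two theorems address the exponent and the hypothesis $\Delta_\cL\neq0$. They are proved in Appendices~\ref{a:opt} and~\ref{a:all}.

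\begin{theorem}\label{t:opt}
Let $\cL$ be the negative $(3,3)$ torus link and $\cL'=\varnothing$. For all $\g,\ze,\al$ and $n$, the coefficient of $(q-\ze)^n$ in $Z_\ze$ has a pole of order exactly $2n+1$ along a component of the reduced divisor $\Delta_\cL(t_1^{\ell_\al\al},t_2^{\ell_\al\al},t_3^{\ell_\al\al})=0$. So the exponent of no factor of \eqref{e:den} can be lowered in \eqref{e:main}.
\end{theorem}

\begin{theorem}\label{t:all}
The numerators $P_{\ze,n}(\cL,\cL')\in\Z[\ze][t^{\pm1}]$ extend to isotopy invariants of all pairs, including those with $\Delta_\cL=0$. They are computed from a presentation by the same formula in all cases.
\end{theorem}

The conjecture of \cite[\S1.5]{GW} asks, for a knot $\mathcal K$, for a glued family of series which specializes at $t=q^\la$ to $J/\dim_qV_\la$. At a root of unity of order $\ell$ the coefficients should lie in
\begin{equation}\label{e:GW}
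\Z[\ze]\Big[t^{\pm1},\ \prod_\al\Delta_{\mathcal K}(t^{\ell\al})^{-1}\Big].
\end{equation}
(At order $\ell$ our $t$ is written $t^{1/\ell}$ in \cite{GW}. This accounts for the Frobenius map in their gluing condition.)

\begin{corollary}\label{c:GW}
The conjecture holds if $\g$ is simply laced. If $\g$ is not simply laced, it fails for the trefoil. It holds for every $\g$ once $t^{\ell\al}$ is replaced by $t^{\ell_\al\al}$ in \eqref{e:GW}.
\end{corollary}

\begin{remark}
We do not prove the conjecture of \cite{Ro3} on the universal invariant. Nor do we discuss analogs of the supplementary symmetries and of the degree bounds in the colors of $\cL'$ that are listed in \cite{Ro2}.
\end{remark}

\subsection{A quick recipe for the invariant}

Choose a presentation $b$. Color the strands of $\cL_j$ by $M(t_j)$ if $j\le c$ and by $V_{\la_j}$ if $j>c$. Let $W=M_1\otimes\dots\otimes M_N$ be the product of the colors at the bottom of $b$, and let $B$ be the operator of $b$ on $W$. Let $\Tr_\beta B$ be the trace of the diagonal block of $B$ on the depth $\beta$ part of $\Omega\otimes M_2\otimes\dots\otimes M_N$. Put
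\[
\cF_b(z)=\sum_\beta z^{(\rho,\beta)}\Tr_\beta B .
\]
We will see that each coefficient in the expansion of $\cF_b$ in powers of $h$ is a rational function of $z$. Substitute $z=q$ in these functions and expand in $h$ again. Then $Z_\ze(\cL,\cL')$ equals
\begin{equation}\label{e:Zb}
Z_{\ze,b}=\prod_jt_j^{-2k_j\rho}\;\prod_\al\big(1-q^{(\rho,\al)}t_1^\al\big)\;\cF_b(q),
\end{equation}
where $j$ runs over all components of $\cL\cup\cL'$.

\section{Calculating the invariant}

\subsection{Preliminary calculations}

\subsubsection{Opening a strand and resolving a color}

The series $\cF_b$ makes sense for any assignment of colors.

\begin{lemma}\label{l:spec}
\begin{itemize}
\item[(a)] If all colors are finite-dimensional, then $\cF_b$ is a polynomial in $z$, and the right side of \eqref{e:Zb} equals $\bar J$.
\item[(b)] Coloring the marked component by $V_\la$ instead of $M(t_1)$ turns $\cF_b$ into $\cF_b|_{t_1=q^\la}$.
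\item[(c)] Coloring an unmarked component $\cL_i$ by $V_\la$ instead of $M(t_i)$ turns $\cF_b$ into
\[
\sum_w(-1)^w\big(q^{l_{ii}}z^{N_i}\big)^{-(\gamma_w,\rho)}\prod_{j\ne i}t_j^{l_{ij}\gamma_w}\;\cF_b\big|_{t_i=q^{w\cdot\la}} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The partial quantum trace over the factors $2,\dots,N$ is a scalar on $V_{\la_1}$, and we read it off on $\Omega$. The operator $K_{-2\rho}$ acts on depth $\beta$ by $q^{(\rho,\beta)-(\rho,\la)}$. Restore the factors $v^{\pm(\la,\la')}$ at the crossings, correct the framing by $\prod_jv^{-l_{jj}(\la_j,\la_j+2\rho)}$, and multiply by
\[
\dim_qV_{\la_1}=q^{-(\la_1,\rho)}\prod_\al\frac{1-q^{(\la_1+\rho,\al)}}{1-q^{(\rho,\al)}} .
\]
Comparison with \eqref{e:Jbar} gives the claim.

(b), (c) Each coefficient of $\cF_b$ is a Laurent polynomial in the $t_j^{1/2}$. So we may specialize all colors to integral highest weights and work over $\Q(v)$. Restore the factors $v^{\pm(\la,\la')}$, and multiply $\cF_b$ by $z^{-(\rho,\nu)}$, where $\nu$ is the highest weight of $M_2\otimes\dots\otimes M_N$. Now the power of $z$ and the diagonal factors in \eqref{e:R} depend only on the weights of vectors, and not on the modules.

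Fix the weights of the $N$ factors and expand each $\Theta^{\pm1}$. Finitely many terms contribute. Each is a scalar times a permutation of the factors times an element of $U^{\otimes N}$. Its trace is therefore a product, over the components, of traces of weight zero elements of $U$ on single weight spaces, and these elements do not depend on the modules. For the marked component the weight space is the highest one, which gives (b). The other traces are additive in exact sequences. In the Grothendieck group, $V_\la$ is the alternating sum of the Verma modules of highest weights $w\cdot\la$. We return to the original normalization using $(w\cdot\la,w\cdot\la)-(\la,\la)=-2(\gamma_w,\rho)$, and obtain (c).
\end{proof}

\subsubsection{Twisting the $R$-matrix}

Define a bilinear form on $Q$ by letting $\langle\al_i,\al_j\rangle$ be $(\al_i,\al_j)$, $d_{\al_i}$ or $0$ according as $i<j$, $i=j$ or $i>j$. Define $\gamma^L,\gamma^R$ by $(\gamma^L,\beta)=\langle\gamma,\beta\rangle$ and $(\gamma^R,\beta)=\langle\beta,\gamma\rangle$. Both lie in $\Lambda$, and $\gamma^L+\gamma^R=\gamma$. By \eqref{e:div},
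\begin{equation}\label{e:div2}
\langle\gamma,\al\rangle,\ \langle\al,\gamma\rangle\in d_\al\Z\qquad(\gamma\in Q).
\end{equation}
For $\nu\in\Lambda$ let $H_\nu$ act on depth $\beta$ by $v^{(\nu,\beta)}$. Thus $K_\gamma=t^{\gamma/2}H_{-\gamma}$. Put
\[
\tilde f_\al=f_\al H_{-\al^R},\qquad\tilde e_\al=e_\al H_{\al^L}.
\]
If $\al,\al'$ are both simple, or if $\al=\al'$, the defining relations give, on depth $\beta$,
\begin{equation}\label{e:comm}
[\tilde e_\al,\tilde f_{\al'}]=\delta_{\al\al'}(q_\al-1)\big(t^{\al/2}q^{-\langle\beta,\al\rangle}-t^{-\al/2}q^{\langle\al,\beta\rangle}\big).
\end{equation}
By induction,
\begin{equation}\label{e:sl2}
\tilde e_\al^{\,n}\tilde f_\al^{\,n}\Omega=t^{-n\al/2}(q_\al;q_\al)_n\prod_{k=0}^{n-1}(1-q_\al^{-k}t^\al)\;\Omega .
\end{equation}

Let $\beta_k$ and $t_{(k)}$ be the depth and the variable of the $k$-th tensor factor. At every level of the braid, conjugate by the diagonal operator $\prod_{k<l}v^{\langle\beta_k,\beta_l\rangle}t_{(l)}^{-\beta_k/2}$. This does not change $\cF_b$. A crossing preserves the sum of its two depths and the product of its two variables, so it still acts on two factors only. The operator \eqref{e:R} becomes
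\begin{equation}\label{e:Rt}
\begin{gathered}
\tilde R=\tilde\Theta\circ{\rm flip}\circ t^{\beta'}q^{-\langle\beta',\beta\rangle},\\
\tilde\Theta=\prod_\al\tilde\Theta_\al,\qquad
\tilde\Theta_\al=\sum_{n\ge0}\frac{X_\al^n}{(q_\al;q_\al)_n},\qquad
X_\al=t'^{-\al/2}\tilde f_\al\otimes\tilde e_\al .
\end{gathered}
\end{equation}
For the rest of this section $B$ is built from $\tilde R$.

\begin{lemma}\label{l:int}
$\cF_b(z)\in\Z[q^{\pm1},t^{\pm1}][[z]]$.
\end{lemma}

\begin{proof}
The coefficients lie in $\Z[v^{\pm1},t^{\pm1/2}]$, so it suffices to show that they lie in $\Q(q,t)$. Extend scalars to $\Q(v,t^{1/2})$, where every color $M$ is simple. Let $M^0$ be the $\Q(q,t)$-span of the words in the $\tilde f_{\al_i}$ applied to $\Omega$. By \eqref{e:comm} it is stable under the operators $t^{\al_i/2}\tilde e_{\al_i}$. A vector of $M$ is determined by the coefficients of $\Omega$ in its images under words in these operators, and for vectors of $M^0$ these coefficients lie in $\Q(q,t)$. Hence $M^0$ is a $\Q(q,t)$-form of $M$.

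The conjugate of $\cop(f_{\al_i})$ on $M\otimes M'$, multiplied on the right by $v^{-\langle\beta+\beta',\al_i\rangle}$, is
\[
\tilde f_{\al_i}\otimes t'^{-\al_i}q^{\langle\al_i,\beta'\rangle}+1\otimes\tilde f_{\al_i}.
\]
The map $\tilde R$ intertwines these operators with their analogs on $M'\otimes M$. They preserve the forms, and they generate $M'^0\otimes M^0$ from $\Omega\otimes M^0$, by induction on the depth of the first factor. On $\Omega\otimes M^0$ the map $\tilde R$ is the flip. So $\tilde R$ and its inverse are defined over $\Q(q,t)$.
\end{proof}

\subsection{Expansion of the trace in powers of $h$}\label{s:exp}

Fix $\ze$ and a square root $\xi$ of $\ze$. Put $\Bbbk=\Q(\xi)(t^{1/2})$ and $O=\Bbbk[[h]]$, and extend scalars to $O$ by $v=\xi(1+h/\ze)^{1/2}$. The sign $\equiv$ denotes congruence modulo $h$. The element $1-q_\al^k$ is a unit times $h$ if $\ell_\al\mid k$, $k\neq0$, and is a unit if $\ell_\al\nmid k$.

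\subsubsection{Central elements}

For a color $M$, let $\cA$ be the $O$-span of the operators $uH_\nu$, where $u\in\bV$ has weight $\gamma$ and parity $\kappa$, and
\[
\kappa+\nu\in\gamma^L+2\Lambda .
\]
This is an algebra containing $\tilde e_\al$, $\tilde f_\al$ and $H_{2\nu}$. Since $K_\kappa$ is a unit times $H_{-\kappa}$, the operators with even $u$ already span it. Put $Y_\al=\tilde f_\al^{\,\ell_\al}$.

\begin{lemma}\label{l:cent}
$[Y_\al,\cA]\subset h\cA$ and $[\tilde e_\al^{\,\ell_\al},\cA]\subset h\cA$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_\al$. First let $\al$ be simple. The quantum binomial coefficients in $\cop(f_\al^\ell)$, other than the extreme ones, are divisible by $h$. So $\cop(f_\al^\ell)\equiv f_\al^\ell\otimes K_{-\ell\al}+1\otimes f_\al^\ell$, and hence $S(f_\al^\ell)\equiv-f_\al^\ell K_{\ell\al}$. For $u\in\bV^{\rm ev}$ we get
\[
f_\al^\ell\triangleright u\equiv[f_\al^\ell,u]\,K_{\ell\al}\pmod{h\bV}.
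\]
The left side lies in $h\bV$ by (Q2), because $f_\al^\ell\in hF_\al^{(\ell)}O$. Thus $f_\al^\ell$ commutes with $\bV^{\rm ev}$ modulo $h\bV$. Applying braid automorphisms, we find that for every positive root $\al$ the elements $a=f_\al^\ell$ and $a=(K_{-\al}e_\al)^\ell$ have this property.

Up to units, the two operators in the lemma are $aH_{-\ell\al^R}$. Let $u$ be even of weight $\gamma$ and let $\nu\in\gamma^L+2\Lambda$. The two products of $aH_{-\ell\al^R}$ and $uH_\nu$ are
\[
v^{\ell\langle\gamma,\al\rangle}\,au\,H_{\nu-\ell\al^R}\qquad\text{and}\qquad v^{\pm\ell(\nu,\al)}\,ua\,H_{\nu-\ell\al^R}.
\]
By \eqref{e:div} and \eqref{e:div2} the exponents of $v$ differ by a multiple of $2\ell d_\al$, so the scalars are congruent. Finally, $au-ua$ is $h$ times an element of $\bV$ with the weight and parity of $au$.
\end{proof}

\subsubsection{Polynomial coordinates}

Call a multi-index $n$, and the vector $f^n\Omega\in M(t)$, \emph{restricted} if $n_\al<\ell_\al$ for all $\al$. Enumerate the $Y_\al$ as $Y_1,\dots,Y_d$. By Lemma~\ref{l:cent}, the vectors $Y_1^{m_1}\cdots Y_d^{m_d}r$ with $r$ restricted agree modulo $h$, up to non-zero factors, with the vectors of the basis $f^n\Omega$. So they form a basis. Define commuting operators $y_i$ by declaring that $y_i$ raises $m_i$ by one. Then $y_i\equiv Y_i$, the operator $y_\al$ has depth $\ell_\al\al$, and $M(t)$ is a free $O[y]$-module on the restricted vectors.

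For $V_\la$ we introduce no variables, and call the vectors of some homogeneous basis restricted. Then $W$ is a free module, on finitely many vectors $r$, over the polynomial ring in variables $y_{\al,k}$, where $k$ runs over the strands of $\cL$. We again index these variables by a single letter $i$, so that $y^mr=Y^mr$. Put
\[
\cS=\{T\in\End W:\ (\ad y)^kT\in h^{|k|}\End W\text{ for all multi-indices }k\}.
\]
This is an $h$-adically closed algebra which contains $O[y]$.

\begin{lemma}\label{l:S}
$\cA^{\otimes N}\subset\cS$.
\end{lemma}

\begin{proof}
It suffices to treat a single factor $M=M(t)$. Take formal variables $s_i$, and put $\sigma_i=hs_i$ and $\Gamma=e^{s_1Y_1}\cdots e^{s_dY_d}$. Give $s_i$ the depth opposite to that of $y_i$. Let $\cM\subset M[[s]]$ be the span of the homogeneous series $\sum_k\sigma^km_k$ with $m_k\in M$. Each homogeneous part of $\cM$ is complete in the $(h,\sigma)$-adic topology.

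By Lemma~\ref{l:cent}, $\Gamma^{-1}u\Gamma\in\cA[[\sigma]]$ for $u\in\cA$. For the same reason the operator $\partial_i'=\Gamma^{-1}\circ\partial/\partial s_i\circ\Gamma$ equals $h\,\partial/\partial\sigma_i+Y_i$ plus an element of $(\sigma)\cA[[\sigma]]$. Both operators preserve $\cM$.

Put $\Psi=\Gamma^{-1}e^{s\cdot y}$. For restricted $r$ we have $e^{s\cdot y}r=\Gamma r$. Differentiating in $s$ gives $\Psi(y^kr)=\partial'^{\,k}r$, which lies in $\cM$ and equals $y^kr$ modulo $(h,\sigma)$. Since $\Psi$ is $O[[\sigma]]$-linear, it is a bijection of $\cM$. Hence
\[
e^{-s\cdot y}\,u\,e^{s\cdot y}=\Psi^{-1}(\Gamma^{-1}u\Gamma)\Psi
\]
maps $M$ into $\cM$. Its coefficient at $s^k$ is $\pm(\ad y)^ku/k!$, which is therefore divisible by $h^{|k|}$.
\end{proof}

\begin{lemma}\label{l:comm}
Let $M,M'$ be generic Verma modules. An endomorphism of $(M\otimes M')/h$ which commutes with $\cA\otimes\cA$ is multiplication by a polynomial in $y,y'$.
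\end{lemma}

\begin{proof}
For $m,n$ of the same depth $\gamma$, write $E^{(n)}f^m\Omega=G_{nm}\Omega$. Commuting the generators as in \cite[6.15, 6.17]{Ja} shows that $t^{\gamma/2}G_{nm}$ is a polynomial in the $t^{\al_i}$ whose constant term is the Drinfeld pairing of $f^m$ and $E^{(n)}$. By (Q3), every principal submatrix of $G$ is invertible modulo $h$. Take the submatrix of restricted indices. For these, $E^{(n)}$ acts on each depth as a unit multiple of $\tilde e^{\,n}$. So every non-zero combination of restricted vectors of depth $\gamma\neq0$ is sent by some $\tilde e^{\,n}$ to a non-zero multiple of $\Omega$.

It follows that the common kernel of the $\tilde e_\al$ on $M/h$ is $\Bbbk[y]\Omega$. Indeed, the $\tilde e_\al$ are $\Bbbk[y]$-linear, so they kill $\Bbbk[y]\Omega$. Suppose that they kill a non-zero homogeneous vector $\sum y^mr_m$, where the $r_m$ are combinations of restricted vectors of non-zero depth. Choose $m$ minimal with $r_m\ne0$, and choose $\tilde e^{\,n}$ for $r_m$ as above. The image of the vector under $\tilde e^{\,n}$ has a non-zero coefficient at $y^m\Omega$, a contradiction.

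An endomorphism as in the lemma therefore sends $\Omega\otimes\Omega$ to $p(y,y')\,\Omega\otimes\Omega$ for some polynomial $p$. As $\Omega\otimes\Omega$ is a cyclic vector for $\cA\otimes\cA$, the endomorphism equals $p$.
\end{proof}

\subsubsection{The action of the $R$-matrix on the coordinates}

\begin{proposition}\label{p:conj}
There are polynomials $\varphi_i\in\Bbbk[y]$, homogeneous of the same depth as $y_i$, such that
\[
BY_iB^{-1}=\varphi_i(y)+S_i,\qquad S_i\in\cS\cap h\End W .
\]
For each $\al$, the linear part of the substitution $y_i\mapsto\varphi_i$ acts on the variables $y_{\al,k}$, after a rescaling of these variables, by the representation \eqref{e:burau} with $x_j=t_j^{\ell_\al\al}$.
\end{proposition}

\begin{proof}
\emph{Step 1: conjugation by $\tilde R^{\pm1}$ preserves the $h$-adic closure of $\cA\otimes\cA$.}
Let $u\in\cA$ have weight $\gamma$. The diagonal factor of \eqref{e:Rt} conjugates $u\otimes1$ to $t^{-\gamma}u\otimes H_{2\gamma^L}$, and $1\otimes u$ to $H_{2\gamma^R}\otimes u$. So it preserves $\cA\otimes\cA$. Next, Euler's identity gives
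\[
\log\tilde\Theta_\al=\sum_{k\ge1}\frac{X_\al^k}{k(1-q_\al^k)} .
\]
Each derivation $(1-q_\al^k)^{-1}\ad(X_\al^k)$ preserves $\cA\otimes\cA$. This is clear if $\ell_\al\nmid k$, and follows from Lemma~\ref{l:cent} if $\ell_\al\mid k$. Hence for homogeneous $a\in\cA\otimes\cA$ we have $\tilde\Theta_\al^{\pm1}a\tilde\Theta_\al^{\mp1}=\sum_{n\ge0}a_n$, where $a_n\in\cA\otimes\cA$ and the weight of the second factor of $a_n$ exceeds that of $a$ by $n\al$.

For large $n$, every monomial of (Q2) with such a weight contains a high power $e_{\al'}^k$ of some root vector. This power is a unit times $(q_{\al'};q_{\al'})_kE_{\al'}^{(k)}$, so as an operator it is divisible by $h^{\lfloor k/\ell_{\al'}\rfloor}$. Thus $a_n\to0$, and Step 1 follows. Together with Lemma~\ref{l:S} it shows that $BY_iB^{-1}\in\cS$.

\emph{Step 2: a crossing modulo $h$.}
Let $y_\al$ and $y'_\al$ be the variables of $M$ and $M'$, when they exist. Put $x=t^{\ell_\al\al}$ and $x'=t'^{\,\ell_\al\al}$. By \eqref{e:div2}, the diagonal factor of \eqref{e:Rt} conjugates $y_\al$ to $y_\al$ and $y_\al'$ to $xy'_\al$. If $M=V_\la$, then $x\equiv1$.

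Each term of $\tilde\Theta_\al$ can be written as a power of $\tilde f_\al$ tensored with an operator preserving the lattice $M'$. So $\tilde\Theta$ commutes modulo $h$ with the variables of $M$. If $M=V_\la$, we may instead put the denominator $(q_\al;q_\al)_n$ in the first factor, by (Q1). Then $\tilde\Theta$ commutes modulo $h$ with the variables of $M'$ as well. Thus, at a crossing which involves $\cL'$, the variables simply follow their strand.

Suppose that both colors are generic. By Step 1, conjugation by $\tilde\Theta$ preserves the image of $\cA\otimes\cA$ modulo $h$, and so it preserves the commutant of this image. By Lemma~\ref{l:comm} it is an automorphism of $\Bbbk[y,y']$. The polynomial $\tilde\Theta y'_\al\tilde\Theta^{-1}$ can be read off from $\tilde\Theta(\Omega\otimes y_\al'\Omega)$. Distinct positive roots are not proportional, so its linear part involves only $y_\al$ and $y'_\al$. The coefficient of $y'_\al$ is $1$. The only term of $\tilde\Theta$ whose first factor sends $\Omega$ to a multiple of $y_\al\Omega$ is $X_\al^{\ell_\al}/(q_\al;q_\al)_{\ell_\al}$. By \eqref{e:sl2} the coefficient of $y_\al$ is
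\[
x'^{-1}\prod_{k=0}^{\ell_\al-1}(1-q_\al^{-k}t'^{\,\al})\equiv x'^{-1}-1 .
\]
So the linear part of conjugation by $\tilde R$ is $y_\al\mapsto y_\al$, $y'_\al\mapsto x\big(y'_\al+(x'^{-1}-1)y_\al\big)$. In the variables $\epsilon=xy_\al$ and $\epsilon'=x'y'_\al$ this is \eqref{e:burau}.

Composing over the crossings of $b$ proves the proposition.
\end{proof}

\subsubsection{Expansion of the braid operator}

\begin{proposition}\label{p:exp}
There are homogeneous vectors $g_{j,r}\in h^{\lceil|j|/2\rceil}W$ such that, for all $m$,
\[
B(y^mr)=\sum_j\binom mj\,\varphi(y)^{m-j}\,g_{j,r}.
\]
\end{proposition}

\begin{proof}
For $a\ge0$ put
\[
\cP_a=\{T\in\End W:\ (\ad y)^kT\in h^{\lceil(a+|k|)/2\rceil}\End W\text{ for all }k\}.
\]
The Leibniz rule gives $\cP_a\cP_{a'}\subset\cP_{a+a'}$ and $[\Bbbk[y],\cP_a]\subset\cP_{a+1}$. We have $1\in\cP_0$. We also have $S_i\in\cP_1$, since $\max(1,|k|)\ge(1+|k|)/2$.

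Consider the following maps of $\End W$:
\[
\mathsf L_iT=\varphi_iT,\qquad \mathsf R_iT=T\varphi_i,\qquad \mathsf A_iT=S_iT+[\varphi_i,T],\qquad \mathsf C_iT=[T,\varphi_i].
\]
The last two send $\cP_a$ into $\cP_{a+1}$. Left multiplication by $\varphi_i+S_i$ is $\mathsf R_i+\mathsf A_i$, and $\mathsf R_i=\mathsf L_i+\mathsf C_i$. The $\mathsf R_i$ commute with all four families, and the $\mathsf L_i$ and $\mathsf C_i$ commute with each other. Two uses of the binomial theorem give, for the ordered product,
\[
\prod_i(\varphi_i+S_i)^{m_i}=\sum_j\binom mj\varphi^{m-j}\,T_j,\qquad
T_j=\sum_k\binom jk\mathsf C^{j-k}\mathsf A^k(1)\in\cP_{|j|}.
\]
Since $B(y^mr)=BY^mr=\prod_i(\varphi_i+S_i)^{m_i}Br$, we may take $g_{j,r}=T_jBr$.
\end{proof}

\subsubsection{Summing the trace}

Put
\[
D(z)=\prod_\al D_\al(z),\qquad D_\al(z)=\det\big(1-z^{\ell_\al(\rho,\al)}A_b(t^{\ell_\al\al})\big).
\]

\begin{proposition}\label{p:rat}
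For every presentation $b$,
\begin{equation}\label{e:rat}
\cF_b(z)=\sum_{n\ge0}\frac{\mathcal N_n(z)}{D(z)^{2n+1}}\,h^n,\qquad \mathcal N_n\in\Z[\ze][t^{\pm1}][z].
\end{equation}
The degree of $\mathcal N_n$ in $z$ is bounded in terms of $\g,\ze,n$ and the colors of the $N$ strands alone.
\end{proposition}

\begin{proof}
The basis vectors $y^mr$ which enter the trace are those with first factor $\Omega$. So we set the variables of the first strand to zero, and let $i=(\al,k)$ run over the remaining ones. Put $z_i=z^{\ell_\al(\rho,\al)}$ and $\underline z=(z_i)$. By Proposition~\ref{p:exp}, the coefficient of $h^n$ in $\cF_b$ is a finite sum, over $r$ and over $|j|\le2n$, of a power of $z$ times
\[
\sum_m\underline z^m\binom mj\,[y^m]\,p(y)\varphi(y)^{m-j}.
\]
Here $[y^m]$ extracts a coefficient, and $p\in\Bbbk[y]$ is homogeneous of the same depth as $y^j$. This sum is the coefficient of $s^j$ in the left side of the Lagrange--Good formula \cite{Go,Ge}
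\begin{equation}\label{e:good}
\sum_m\underline z^m\,[y^m]\,p(y)\big(s+\varphi(y)\big)^m=\frac{p(\psi)}{\det\big(\delta_{ii'}-z_i\,\partial_{i'}\varphi_i(\psi)\big)},
\end{equation}
where $\psi$ is the solution of $\psi_i=z_i(s_i+\varphi_i(\psi))$.

Order the roots so that $\ell_\al(\rho,\al)$ does not decrease. By homogeneity, $\varphi_{\al,k}$ is a linear form in the $y_{\al,k'}$ plus a polynomial, without constant term, in the variables of earlier roots. The Jacobian matrix is thus block triangular, and by Proposition~\ref{p:conj} the determinant in \eqref{e:good} is $D(z)$.

We solve for $\psi$ one root at a time. Each $D_\al\psi_{\al,k}$ is a $\Bbbk[z]$-linear combination of the $s_{\al,k'}$ and of non-constant monomials in earlier $\psi$'s. By induction, $\psi_{\al,k}$ is a polynomial without constant term, over $\Bbbk[z]$, in the quantities $s_i/\prod_{\al'\le\al}D_{\al'}$. Hence the coefficient of $s^j$ in $p(\psi)$ lies in $D^{-|j|}\Bbbk[z]$. As $|j|\le2n$, we obtain \eqref{e:rat} with $\mathcal N_n\in\Bbbk[z]$.

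By Lemma~\ref{l:int}, $\mathcal N_n$ is also a power series in $z$ over $\Z[\ze][t^{\pm1}]$. Finally, the calculation remains valid if the finitely many coefficients of the $\varphi_i$ and of the polynomials $p$ are treated as indeterminates. This gives the bound on the degree.
\end{proof}

\subsection{Removing the parameter $z$}

Put $\varpi_{j,\ze}=1$ if $c=1$, and $\varpi_{j,\ze}=\prod_\al(1-t_j^{\ell_\al\al})$ if $c\ge2$. By \eqref{e:div} we have $\ze^{\ell_\al(\rho,\al)}=1$, so \eqref{e:alex} gives
\begin{equation}\label{e:Dzeta}
D(\ze)=\varpi_{1,\ze}\,\Delta_{\cL,\ze}\prod_\al\prod_{j\le c}t_j^{-k_j\ell_\al\al}.
\end{equation}
If $\Delta_\cL\neq0$, then $\cF_b(q)$ and $Z_{\ze,b}$ are therefore defined.

\begin{proposition}\label{p:Zb}
Let $\Delta_\cL\ne0$. The coefficient of $h^n$ in $\cF_b(q)$, and that in $Z_{\ze,b}$, lies in $(\varpi_{1,\ze}\Delta_{\cL,\ze})^{-2n-1}\Z[\ze][t^{\pm1}]$. The series $Z_{\ze,b}$ satisfy (1), (2), and (3) for unmarked $\cL_i$. Both families of series satisfy (4) once $\varpi_{1,\ze}$ and $\varpi_{1,\ze'}$ are inverted.
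\end{proposition}

\begin{proof}
We have $D(q)\equiv D(\ze)$. So the $m$-th term of \eqref{e:rat} contributes to $h^{m+k}$ with denominator $D(\ze)^{2m+1+k}$, which divides $D(\ze)^{2(m+k)+1}$. This proves the first claim.

For the others we use one observation. Suppose that two fractions of polynomials in $z$ over a commutative ring have denominators with constant term $1$ and have the same power series. Then they satisfy the cross-multiplied polynomial identity. So their values at $z=q$ agree in any ring in which the values of the denominators are invertible.

Apply this modulo each power of $h$ to the identities of Lemma~\ref{l:spec}. The substitution $t_i=q^\nu$, $\nu\in\Lambda$, gives $t_i^{\ell_\al\al}\equiv1$. The denominators stay invertible because $\Delta_\cL(1)=1$ in (1), and by the hypothesis and \eqref{e:torres} in (3). Parts (a) and (b) of the lemma give (1). Part (c) gives (3): the factor $(q^{l_{ii}+N_i})^{-(\gamma_w,\rho)}$ combines with the change $q^{2k_i(\gamma_w,\rho)}$ in the first factor of \eqref{e:Zb} to give $q^{-(\gamma_w,\rho)}$. Property (2) holds since crossings with $V_0$ are flips.

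For (4), work over $\big(\Z[\ze,\ze'][q]/(p,q-\ze)^k\big)[t^{\pm1}]$. Over this ring the expansions \eqref{e:rat} at $\ze$ and at $\ze'$ are finite sums, and both equal the image of the series of Lemma~\ref{l:int}. The observation applies again.
\end{proof}

\section{Uniqueness arguments}

\subsection{Proof of Main Theorem}

\begin{theorem}[Uniqueness Theorem]\label{t:uniq}
\begin{itemize}
\item[(a)] If $\Delta_\cL\ne0$, then $Z_{\ze,b}$ does not depend on the presentation $b$, nor on its marked component.
\item[(b)] Any system of series $Z'_\ze(\cL,\cL')$ with coefficients in $\Z[\ze][t^{\pm1},\Delta_{\cL,\ze}^{-1}]$ which satisfies (1)--(4) coincides with $Z_{\ze,b}$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Main Theorem]
Put $Z_\ze=Z_{\ze,b}$. Uniqueness is Theorem~\ref{t:uniq}(b), and Galois equivariance follows from Lemma~\ref{l:int}. For knots, the remaining claims are in Proposition~\ref{p:Zb}.

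Let $c\ge2$, and use presentations which mark $\cL_1$ and $\cL_2$. They show that $P_{\ze,n}$ becomes an element of $\Z[\ze][t^{\pm1}]$ after multiplication by a power of $\varpi_{1,\ze}$, and also by a power of $\varpi_{2,\ze}$. These two polynomials are coprime over $\Q(\ze)$, so $P_{\ze,n}$ is a Laurent polynomial. Its coefficients are integral, because exact division by a binomial $1-t^\gamma$ preserves integrality.

Property (3) holds for every $i$, since we can mark another component. The binomials $1-t^\gamma$, $\gamma\neq0$, are not zero divisors in a Laurent polynomial ring over any coefficient ring, nor in its localizations. So (4) holds without inverting $\varpi_{1,\ze}\varpi_{1,\ze'}$.
\end{proof}

\begin{remark}\label{r:lead}
In order $h^0$ only $j=0$ occurs in the proof of Proposition~\ref{p:rat}. So $\mathcal N_0$ is the graded trace of $B$ on the finite-dimensional space $W/(h,y)$, with the first strand open. For $\mathfrak{sl}_2$ this is the trace which defines the invariants of \cite{ADO}; compare \cite{Wi}. If $\ze=1$ and $\cL'=\varnothing$, then $\mathcal N_0=1$. Hence $Z_1|_{q=1}=1/\Delta_{\cL,1}$ for $c\ge2$, and $Z_1^{\rm red}|_{q=1}=1/\Delta_{\cL,1}$ for $c=1$. Taking $\g=\mathfrak{sl}_2$, we see that the normalization \eqref{e:alex} does not depend on $b$.
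\end{remark}

\subsection{Proof of Uniqueness Theorem}

\subsubsection{Two lemmas}

\begin{lemma}\label{l:rigid}
Let $\Delta_\cL$ be non-zero modulo every prime. Let $X_\ze$ be a family of series which glue over rings obtained from $\Z[\ze,\ze'][t^{\pm1}]$ by inverting polynomials of the form $\Delta_\cL(t^{k\al})$ and $1-t_j^{k\al}$, $k\geq1$. If $X_1=0$, then $X_\ze=0$ for all $\ze$.
\end{lemma}

\begin{proof}
Such a ring $\mathcal R$ is a Noetherian domain in which $p$ is not a unit. By Krull's theorem it embeds in its $p$-adic completion. So a series in $\mathcal R[[q-\ze']]$ which glues with zero is zero. Every root of unity is reached from $1$ by steps whose ratios have prime power order.
\end{proof}

At $\ze=1$ we write $q=e^\hbar$.

\begin{lemma}\label{l:sep}
Let $X$ be a series in $\hbar$ whose coefficients are rational functions of the color variables, regular at the generic point of $\{t_i=1\}$. Then $X=0$ in each of the following cases:
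\begin{itemize}
\item[(a)] $X|_{t_i=q^\la}=0$ for all dominant $\la$;
\item[(b)] $l_{ij}\ne0$ for some $j\le c$, $j\ne i$, and the right side of (3), with $X$ in place of $Z_1$, vanishes for all dominant $\la$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t_i^\gamma=e^{(a,\gamma)}$ and expand $X$ in $a$ and $\hbar$. If $X\ne0$, its part of lowest total degree $n$ has the form $\hbar^np(a/\hbar)$, where $p$ is a non-zero polynomial over the field of the other variables. In case (a), $p$ vanishes at all dominant weights, which is impossible. In case (b), put $\eta^\gamma=\prod_{j\le c,\,j\ne i}t_j^{l_{ij}\gamma}$. The coefficient of $\hbar^n$ gives
\[
\sum_w(-1)^w\eta^{w\rho-\rho}\,\eta^{w\la-\la}\,p(w\cdot\la)=0
\]
for all dominant $\la$. The characters $\la\mapsto\eta^{w\la-\la}$ are distinct. Distinct characters are linearly independent over polynomials in $\la$ on the dominant cone, so $p=0$.
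\end{proof}

\subsubsection{Links with a hub}

Call a component of $\cL$ a \emph{hub} if it has linking number $1$ with every other component of $\cL$. A knot is its own hub. If $\cL$ has a hub, then \eqref{e:torres} shows by induction that $\Delta_\cL$ is non-zero modulo every prime, and so is $\Delta_\cL|_{x_i=1}$ for every other component $\cL_i$.

\begin{proposition}\label{p:hub}
Theorem~\ref{t:uniq}(a) holds if $\cL$ has a hub.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:rigid} it suffices to treat $\ze=1$. We use induction on $c$, with $\cL'$ arbitrary. For $c=1$ the claim follows from (1) and Lemma~\ref{l:sep}(a).

Let $c\ge3$. It is enough to compare an arbitrary presentation $b$ with a presentation $b'$ which marks the hub. Choose a component $\cL_i$ of $\cL$ marked in neither. Apply (3) at $\cL_i$ to both series. The left sides agree by induction, so $Z_{1,b}=Z_{1,b'}$ by Lemma~\ref{l:sep}(b).

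There remains $c=2$, where $l_{12}=1$ and $\Delta_\cL(1,1)=\pm1$. It is enough to compare presentations $b$ and $b'$ which mark $\cL_1$ and $\cL_2$ respectively. Put $\mu_j=\la_j+\rho$ and $t_j^\gamma=q^{-(\rho,\gamma)}e^{(a_j,\gamma)}$, so that $t_j=q^{\la_j}$ means $a_j=\hbar\mu_j$. The exponent in \eqref{e:Jbar} satisfies $\hbar\lk=\hbar(\mu_1,\mu_2)+\chi(\hbar\mu_1,\hbar\mu_2,\hbar)$ for a linear form $\chi$. Expand $X=e^{\chi(a_1,a_2,\hbar)}Z_{1,b}$ first in $\hbar$ and then in $a_1,a_2$:
\[
X=\sum_{m_1,m_2,n}X_{m_1,m_2,n}(a_1,a_2)\,\hbar^n .
\]
Here $X_{m_1,m_2,n}$ is bihomogeneous of degree $(m_1,m_2)$. It is polynomial in $a_2$, and its denominator is a power of $\prod_\al(a_1,\al)$. We have $m_2,n\ge0$, and $m_1$ is bounded below for each $n$. Consider
\[
G(a_1,\mu_2,\hbar)=\sum_w(-1)^we^{(a_1,w\mu_2)}X(a_1,\hbar w\mu_2,\hbar).
\]
Its part of given degrees in $\hbar$ and in $a_1$ is a finite sum, polynomial in $\mu_2$. By (3), for dominant $\la_2$ the series $G$ is the series of the pair $(\cL_1,\cL'\cup\cL_2)$, times the exponential of a linear form. It then has no pole in $a_1$. Dominant weights are Zariski dense, so $G\in\Q[\mu_2][[a_1,\hbar]]$. Hence
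\[
\mathcal J=G(\hbar\mu_1,\mu_2,\hbar)\in\Q[\mu_1,\mu_2][[\hbar]] .
\]
By (1), at all dominant $\la_1,\la_2$ the series $\mathcal J$ equals $\prod_\al(1-q^{(\rho,\al)})\,J$. So the same construction for $b'$, starting from $X'=e^\chi Z_{1,b'}$, gives the same $\mathcal J$.

Give a term of degrees $d_1,d_2,d$ in $\mu_1,\mu_2,\hbar$ the bidegree $(d-d_2,\,d-d_1)$. Then $\hbar(\mu_1,w\mu_2)$ has bidegree $(0,0)$, and $X_{m_1,m_2,n}(\hbar\mu_1,\hbar w\mu_2)\hbar^n$ has bidegree $(m_1+n,m_2+n)$. Since $m_2,n\ge0$, the part $X^{k,l}$ of $X$ of bidegree $(k,l)$ is a finite sum. The same holds for $X'$, where $m_1,n\ge0$. The part of $\mathcal J$ of bidegree $(k,l)$ equals both sides of
\[
\sum_w(-1)^we^{\hbar(\mu_1,w\mu_2)}X^{k,l}(\hbar\mu_1,\hbar w\mu_2,\hbar)=\sum_w(-1)^we^{\hbar(w\mu_1,\mu_2)}X'^{\,k,l}(\hbar w\mu_1,\hbar\mu_2,\hbar).
\]
The exponentials $e^{\hbar(\mu_1,w\mu_2)}$ are linearly independent over $\Q(\mu_1,\mu_2)[\hbar^{\pm1}]$. The terms with $w=1$ give $X^{k,l}=X'^{\,k,l}$ for all $k,l$. Hence $X=X'$.
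\end{proof}

\subsubsection{General links}

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
(a) Choose a knot $\cL_0$, disjoint from $\cL\cup\cL'$, which is a hub of $\cL\cup\cL_0$. By \eqref{e:torres}, $\Delta_{\cL\cup\cL_0}|_{x_0=1}\ne0$.

Every presentation $b$ of $(\cL,\cL')$ extends to a presentation $\tilde b$ of $(\cL\cup\cL_0,\cL')$ with the same first strand. Indeed, Alexander's braiding procedure can be applied to $\cL_0$ while the closed braid $b$ stays fixed (see \cite{LR}). An isotopy of $\cL_0$ alone then moves its endpoints to the right of the first strand. Now (3) at $\cL_0$ with $\la=0$, followed by (2), gives
\begin{equation}\label{e:hub}
Z_{\ze,b}=\sum_w(-1)^wq^{-(w\cdot0,\rho)}\prod_{j\ne0}t_j^{l_{0j}(w\cdot0)}\;Z_{\ze,\tilde b}\big|_{t_0=q^{w\cdot0}} .
\end{equation}
By Proposition~\ref{p:hub} the right side does not depend on $b$.

(b) We have $Z'_1=Z_1$ for knots by Lemma~\ref{l:sep}(a). The same follows for links with a hub, by induction on $c$ and Lemma~\ref{l:sep}(b). Lemma~\ref{l:rigid} extends the equality to all $\ze$. Finally, $Z'$ satisfies \eqref{e:hub}, which gives the general case.
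\end{proof}

\subsection{Proof of Corollary~\ref{c:GW}}

By (1) and the formula for $\dim_qV_\la$, the series $Z^{\rm red}_\ze(\mathcal K,\varnothing)$ specialize to $J/\dim_qV_\la$. So the Main Theorem proves the corrected statement. If $\g$ is simply laced, then $\ell_\al=\ell$ for all $\al$, and this is the conjecture itself.

Suppose that $\g$ is not simply laced. Let $p\in\{2,3\}$ be the value of $d_\al$ on long roots, and let $\ze$ have order $p$. Then $\ell_\al=p$ for short roots and $\ell_\al=1$ for long roots. Take the trefoil, with $\Delta(x)=x-1+x^{-1}$. Assume that a family as in the conjecture exists. By Lemmas~\ref{l:sep}(a) and~\ref{l:rigid} it equals $Z^{\rm red}$. Hence the constant term $Z^{\rm red}_\ze|_{q=\ze}$ has a denominator dividing $\Delta_{\mathcal K,\ze}$, and it also lies in the ring \eqref{e:GW} with $\ell=p$.

The polynomials $\Delta(x)$ and $\Delta(x^p)$ are coprime, since their roots have orders $6$ and $6p$. Over any field, non-zero polynomials in $t^\al$ and in $t^{\al'}$ are coprime if $\al\ne\al'$. So the factors $\Delta(t^\al)$ with $\al$ long cancel from the constant term. As $\Delta$ is monic,
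\[
Z^{\rm red}_\ze|_{q=\ze}=P\Big/\prod_{\al\ \rm short}\Delta(t^{p\al}),\qquad P\in\Z[\ze][t^{\pm1}].
\]
By (4) and Remark~\ref{r:lead}, this fraction is congruent to $1/\prod_\al\Delta(t^\al)$ modulo the prime $1-\ze$. Thus, for a long root $\al'$, the polynomial $\Delta(t^{\al'})$ divides $\prod_{\al\ \rm short}\Delta(t^{p\al})$ in $\mathbb F_p[t^{\pm1}]$. This is impossible, because the two are coprime and $\Delta$ is not a unit modulo $p$. \qed

\appendix

\section{The exponent is optimal}\label{a:opt}

We prove Theorem~\ref{t:opt}. Take $b=(\sigma_1^{-1}\sigma_2^{-2}\sigma_1^{-1})\,\sigma_2^{-2}$, for which all $k_j=0$, and use the untwisted operators \eqref{e:R}.

The braid in parentheses consists of two negative crossings between $M_1$ and $M_2\otimes M_3$. Apply it to $\Omega\otimes m$, where $m$ has depth $\beta$. The first $\Theta$ acts trivially, and only the constant term of the second leaves $\Omega$ in the first factor. So its diagonal block is the scalar $t_1^\beta$.

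The module $M_2\otimes M_3$ is filtered by Verma modules. The number of those generated in depth $\gamma$ is Kostant's partition function $\mathsf p(\gamma)$. On each of them $\sigma_2^{-2}$ acts by the ratio of the ribbon twists, which in our normalization is $q^{(\rho,\gamma)-(\gamma,\gamma)/2}(t_2t_3)^\gamma$. At $z=q$ the character of the Verma module cancels the product over $\al$ in \eqref{e:Zb}. We obtain
\[
Z_\ze=\sum_\gamma\mathsf p(\gamma)\,q^{-(\gamma,\gamma)/2}s^\gamma,\qquad s^\gamma=q^{2(\rho,\gamma)}(t_1t_2t_3)^\gamma ,
\]
where each coefficient in $h$ is summed to a rational function of $s$. In particular $\Delta_\cL=1-x_1x_2x_3$, by Remark~\ref{r:lead}.

Put $q=\ze e^\hbar$, and let $\Box$ be the second order operator with $\Box s^\gamma=\frac12(\gamma,\gamma)s^\gamma$. By \eqref{e:div}, the function $\ze^{-(\gamma,\gamma)/2}$ has period $\ell_\al\al$ for each $\al$. Hence $Z_\ze=e^{-\hbar\Box}\Phi$, where
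\[
\Phi=\frac{\mathcal N(s)}{\prod_\al(1-s^{\ell_\al\al})},\qquad
\mathcal N(s)=\sum_{n\ \rm restricted}\ze^{-(\gamma_n,\gamma_n)/2}s^{\gamma_n},\qquad\gamma_n=\sum_\al n_\al\al .
\]
Fix $\al$. Grade the monomials by a linear form which vanishes on $\al$ and on no other positive root. The top part of $\mathcal N$ is a monomial times a non-zero polynomial in $s^\al$ of degree $\ell_\al-1$. It is not divisible by $1-s^{\ell_\al\al}$, which is homogeneous, so neither is $\mathcal N$. Therefore $\Phi$ has a simple pole along some hypersurface $s^\al=\omega$ with $\omega^{\ell_\al}=1$.

Since $(\al,\al)\ne0$, each application of $\Box$ raises the order of this pole by exactly two. In the variables $t$, the coefficient of $h^n$ in $Z_\ze$ is a non-zero multiple of $\Box^n\Phi$ plus derivatives of $\Phi$ of order less than $2n$, all taken at $s^\gamma=\ze^{2(\rho,\gamma)}(t_1t_2t_3)^\gamma$. It has a pole of order exactly $2n+1$ along a component of $(t_1t_2t_3)^{\ell_\al\al}=1$. \qed

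\section{Links with vanishing Alexander polynomial}\label{a:all}

We prove Theorem~\ref{t:all}. We may assume that $c\ge2$. Proposition~\ref{p:rat} holds for every presentation. Substitute $z=q$ in \eqref{e:rat}, treating the constant term $D(\ze)$ of $D(q)$ as an invertible symbol. The coefficient of $h^n$ in \eqref{e:Zb} takes the form $\Pi_n/D(\ze)^{2n+1}$. Here $\Pi_n$ is a universal polynomial in the coefficients of $\mathcal N_0,\dots,\mathcal N_n$, of $D$, and of the $h$-expansion of the two products in \eqref{e:Zb}. In accordance with \eqref{e:Dzeta}, put
\[
P_n(b)=\Pi_n\cdot\Big(\varpi_{1,\ze}^{-1}\prod_\al\prod_{j\le c}t_j^{k_j\ell_\al\al}\Big)^{2n+1}.
\]
This is defined for every presentation, and equals $P_{\ze,n}(\cL,\cL')$ when $\Delta_\cL\ne0$.

Consider a family of presentations $b_k=b'\theta^kb''$, $k\in\Z$, where $\theta$ is a pure braid. We claim that $P_n(b_k)$ is an exponential polynomial in $k$, that is, a finite sum of polynomials in $k$ times $k$-th powers of non-zero elements of $\overline\Bbbk$. Such functions form a ring. The coefficient of $h^m$ in $\Tr_\beta B$ is a linear function of the $k$-th power of an invertible operator on a finite-dimensional space, namely the depth $\beta$ part of the tensor product modulo $h^{m+1}$. So it is an exponential polynomial. The same holds for the coefficients of $D$. The numbers $k_j$ are affine functions of $k$. By the degree bound in Proposition~\ref{p:rat}, each $\mathcal N_m$ is computed from a fixed finite set of these coefficients. This proves the claim.

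Now let $b$ be any $N$-strand braid with closure $\cL\cup\cL'$, and let $\theta$ be the full twist on its $N$ strands. For large $k$ all linking numbers of the closure of $b\theta^k$ are positive. By \eqref{e:torres}, the sublink corresponding to $\cL$ then has non-zero Alexander polynomial. Let $a,a'$ be $N$-strand braids such that $aba^{-1}$ and $a'ba'^{-1}$ are presentations. For large $k$ the Main Theorem gives
\[
P_n(ab\theta^ka^{-1})=P_n(a'b\theta^ka'^{-1})=P_n(ab\theta^k\sigma_N^{\pm1}a^{-1}).
\]
Two exponential polynomials which agree for large $k$ agree for all $k$, in particular for $k=0$. So $P_n$ has one value on all the presentations conjugate to $b$, and this value is unchanged by stabilization. By Markov's theorem $P_n$ is an invariant of the pair.

Finally, the denominator of $P_n(b)$ is a power of $\varpi_{j,\ze}$, where $\cL_j$ is the marked component. Comparing two marked components, as in the proof of the Main Theorem, gives $P_n\in\Z[\ze][t^{\pm1}]$. \qed

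\end{document}
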